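\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\DryRun}{\textsc{DryRun}}
\newcommand{\Decode}{\textsc{Decode}}
\newcommand{\IsMin}{\textsc{IsMin}}
\newcommand{\Finish}{\textsc{Finish}}
\newcommand{\Harvest}{\textsc{Harvest}}
\newcommand{\FindHeavy}{\textsc{FindHeavy}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Strictly In-Place Permuting in $o(n\log n)$ Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast an array of length $n$ can be rearranged according to a permutation that is available only through a read-only oracle. Dudek, Gawrychowski and Pokorski [arXiv 2021] do this strictly in place, with $\Oh(\log n)$ extra bits, in deterministic $\Oh_\eps(n^{1+\eps})$ time, and hashing gives $\Oh(n\log n)$ expected time in the same space. To our knowledge, the bound $n\log n$ has not been beaten even with randomisation and $n^{0.99}$ extra bits.

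We give a strictly in-place Las Vegas algorithm with expected running time $\Oh(n\sqrt{\log n}\,(\log\log n)^{5/2})$. It works for every array of integers or other bit strings, and for every array of distinct keys accessed by comparisons and swaps. If the entries can only be swapped, we obtain $\Oh(n\log\log n)$ expected time with $\Oh(\log^3 n)$ bits, and optimal $\Oh_\eps(n)$ expected time with $\Oh_\eps(n^\eps)$ bits. The speedup comes from not looking for all the cycles of the given permutation.
\end{abstract}

\section{Introduction}

In the permuting problem we are given an array $A$ of length $n$ and an oracle that evaluates a permutation $\pi$ of its cells. The entry of every cell $x$ has to be moved to the cell $\pi(x)$. We can neither modify $\pi$ nor evaluate $\pi^{-1}$. Moving the entries along a single cycle of $\pi$ is easy, so $n$ bits for marking the finished cells give a linear-time algorithm. The problem becomes interesting when memory is scarce. Following~\cite{DGP}, we call an algorithm \emph{strictly in place} if it uses $\Oh(\log n)$ bits besides the array.

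The general algorithms in the literature select one element, a \emph{leader}, from every cycle of $\pi$. The fastest of them pay a linear cost for each of the $\log n$ orders of magnitude that the length of a cycle can have. However, the statement of the problem does not mention cycles. Can an array be permuted in $o(n\log n)$ time in small space, or even strictly in place? We show that with randomisation it can.

\subparagraph*{Previous and related work.}
Knuth~\cite{Knuth} showed that walking from each element until a smaller one appears finds the leaders of a random permutation in $\Oh(n\log n)$ average time. Comparing hash values instead of indices gives this bound in expectation for every permutation, an idea attributed to Impagliazzo~\cite{FMP,Guspiel}. Fich, Munro and Poblete~\cite{FMP} gave deterministic algorithms with $\Oh(n\log n)$ time and $\Oh(\log^2 n)$ bits, and with $\Oh(n^2/b)$ time and $b+\Oh(\log n)$ bits. Dudek, Gawrychowski and Pokorski~\cite{DGP} reached $\Oh_\eps(n^{1+\eps})$ time deterministically with $\Oh_\eps(\log n)$ bits, for every $\eps>0$. We know of no earlier algorithm, deterministic or not, that combines $o(n\log n)$ time with $\Oh(n/\log n)$ bits; see Table~\ref{tab:results}. Replacing a stored, writable permutation by its inverse~\cite{EMR,Guspiel,DGP} is a different problem, which we do not treat.

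\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Time & Extra bits & Randomised \\
\hline
Marking & $n$ & $n$ & no \\
Fich et al.~\cite{FMP} & $n^2/b$ & $b+\log n$ & no \\
Fich et al.~\cite{FMP} & $n\log n$ & $\log^2 n$ & no \\
Dudek et al.~\cite{DGP} & $n^{1+\eps}$ & $\log n$ & no \\
Hashing~\cite{FMP} & $n\log n$ & $\log n$ & yes \\
\hline
Theorem~\ref{thm:strict} & $n\sqrt{\log n}\,(\log\log n)^{5/2}$ & $\log n$ & yes \\
Theorem~\ref{thm:polylog} & $n\log\log n$ & $\log^3 n$ & yes \\
Theorem~\ref{thm:linear} & $n$ & $n^\eps$ & yes \\
\hline
\end{tabular}
\caption{Bounds for permuting, up to constant factors that may depend on $\eps$. Times of randomised algorithms are expected. Theorem~\ref{thm:strict} reads or compares the entries; the other algorithms only move them.}
\label{tab:results}
\end{table}

\subparagraph*{Our contribution.}
Our main result is a strictly in-place permuting algorithm with expected running time $\Oh(n\sqrt{\log n}\,(\log\log n)^{5/2})$. Its output is always correct, and the time bound holds for every permutation and every content of the array. The space bound includes all stored random bits. The algorithm needs one of two kinds of access to the entries: either they are bit strings that may be changed temporarily, or they are distinct keys that can be compared and swapped.

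For entries that cannot be inspected at all, we obtain $\Oh(n\log\log n)$ expected time with $\Oh(\log^3 n)$ bits, and linear expected time with $\Oh_\eps(n^\eps)$ bits. We do not know whether linear time is possible strictly in place. Nor do we know whether $o(n\log n)$ time is possible strictly in place without randomisation, or without inspecting the entries.

\subparagraph*{Techniques and roadmap.}
We apply $\sigma=\rho\pi$ and then $\rho^{-1}$, where $\rho$ is a random permutation that is easy to undo, in the spirit of Valiant's two-phase routing~\cite{Valiant}. The point is that $\sigma$ should have only about $\log n$ cycles. While we traverse the long ones, a small sketch of the unvisited elements tells us where to look for the shorter ones. The sketch is the standard one based on power sums~\cite{EG}, applied to hash values of only $\Oh(\log\log n)$ bits.

In Section~\ref{se:polylog} we build $\rho$ from $\Oh(\log n)$ butterfly networks on nested sets, which we call levels. Independent hashing on nested levels has been used before to control walks in pseudorandom functional graphs~\cite{CJWW}. Our key lemma says that a cycle of $\sigma$ determines more switch settings on its level than it takes bits to describe the cycle. Hence random settings give few cycles.

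A strictly in-place algorithm has no room for the seeds of these settings. In Section~\ref{se:strict} we therefore read the settings from an idle part of the array. If they produce many cycles, the key lemma compresses them in place. The freed bits are spent on larger sketches, and eventually on truly random seeds. Working in a full memory that must be restored is the subject of catalytic computation~\cite{BCKLS}, where this kind of argument is known as compress-or-random~\cite{Mertz,CLMP}; see~\cite{MSW} for recent speedups in that model. Our task is to carry it out in far fewer than $\log n$ passes over $\pi$. The linear-time algorithm is in Appendix~\ref{se:linear}.

\section{Preliminaries}

We write $[n]=\{0,\ldots,n-1\}$ and index the array by $[n]$. Logarithms are binary, $\lambda=\log\log n$, and $n$ is assumed to exceed a suitable constant. Words have $\Theta(\log n)$ bits. Arithmetic on words, drawing a uniform integer from a given range, evaluating $\pi$ and swapping two entries take constant time. A random function into $[K]$ is \emph{universal} if any two arguments collide with probability at most $1/K$. Such functions can be stored in $\Oh(1)$ words and evaluated in constant time~\cite{CW}.

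To \emph{apply} a permutation $\alpha$ is to move the entry of every cell $x$ to $\alpha(x)$. In a product $\alpha\beta$, the permutation $\beta$ acts first. To \emph{rotate} distinct cells $z_1,\ldots,z_k$ is to apply the cycle $(z_1\,\ldots\,z_k)$, which is done by swapping $z_1$ with $z_2,\ldots,z_k$ in turn. The permutation \emph{induced} by $\alpha$ on a set $Y$ maps $y\in Y$ to the first of $\alpha(y),\alpha^2(y),\ldots$ that lies in $Y$.

We begin by shrinking the problem with a truncated version of the hashing algorithm.

\begin{lemma}\label{le:reduce}
Let $m\le n$ and $q=\lceil n/m\rceil$. Using $\Oh(1)$ words, $\Oh(n)$ swaps and $\Oh(n\log 2q)$ expected time, applying $\pi$ reduces to applying the permutation $\tau$ induced by $\pi$ on a set $Y$. The set $Y$ has one cell in each residue class modulo $m$, and this cell is computable in constant time. Evaluating $\tau$ at all elements of $Y$ takes $\Oh(n)$ total time.
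\end{lemma}
\begin{proof}
Find a prime $p\in[n,2n]$ by trial division of random candidates. Let $f$ and $h$ be independent random polynomials over $\mathbb F_p$ of degrees at most $1$ and $4$. For $u\in[m]$, put the cell $u+m\cdot(f(u)\bmod q)$ into $Y$ if it exists, and the cell $u$ otherwise.

Consider $k$ distinct cells $x$. The events $f(x\bmod m)\bmod q=\lfloor x/m\rfloor$ have probability at least $1/(2q)$ each, and any two of them are independent or disjoint. By Chebyshev's inequality, the $k$ cells avoid $Y$ with probability at most $2q/k$.

From every $x\notin Y$ we follow $\pi$ until we enter $Y$, meet $z$ with $(h(z),z)<(h(x),x)$ lexicographically, or return to $x$. In the last case we rotate the cycle. This rotates every cycle avoiding $Y$ exactly once. A walk makes more than $k\ge1$ steps only if $x,\pi(x),\ldots,\pi^k(x)$ are distinct, avoid $Y$, and have hash values at least $h(x)$. Given $h(x)=v$, the number of smaller hash values among them is a sum of $4$-wise independent indicators with mean $\mu=kv/p$. Its fourth central moment is at most $\mu+3\mu^2$, so it is zero with probability at most $\min(1,4/\mu^2)$. The average of this bound over $v\in[p]$ is $\Oh(1/k)$. Thus the expected length of a walk is at most
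\[
1+\sum_{k\ge1}\Oh(1/k)\cdot\min(1,2q/k)=\Oh(\log 2q).
\]

Next $\tau$ is applied to the cells of $Y$. Finally, for each $y\in Y$ we rotate the cells $\pi(y),\pi^2(y),\ldots,\tau(y)$. These sequences partition the cycles that meet $Y$, which gives the remaining time bounds. The rotation moves the original entry of $y$ from $\tau(y)$ to $\pi(y)$, and moves every other entry of the sequence one step along $\pi$.
\end{proof}

From now on we identify $Y$ with $[m]$, and the goal is to apply $\tau$.

\section{Permuting in polylogarithmic space}\label{se:polylog}

In this section and the next, the bookkeeping takes $\Oh(\log^C n)$ time whenever an element of $[m]$ is handled, for an absolute constant $C$. This holds even if all tables are accessed one bit at a time. We let $m=2^d$ be the largest power of two not exceeding $n/\log^C n$. Then Lemma~\ref{le:reduce} costs $\Oh(n\lambda)$ expected time, and handling every element of $[m]$ once, including an evaluation of $\tau$, costs $\Oh(n)$.

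Let $J=8(d-3)$ and $s_0=8$. For each \emph{level} $j=1,\ldots,J$ put $a_j=\lfloor (j-1)/8\rfloor$ and $s_j=s_{j-1}+2^{a_j}$. Then $s_J=m$, $a_j\le d-4$ and $2^{a_j+3}\le s_{j-1}$. Define
\[
Y_j=[s_j],\qquad Z_j=Y_j\setminus Y_{j-1},
\]
and let $W_j$ consist of the last $2^{a_j+3}$ elements of $Y_j$. We identify an element of $W_j$ with its offset in $W_j$, whose bits are numbered $0,\ldots,a_j+2$. The set $Z_j$ consists of the offsets whose three highest bits are $111$.

The \emph{butterfly} $B_j$ is a permutation that fixes everything outside $W_j$ and acts on $W_j$ in layers $i=0,\ldots,a_j+2$, in this order. Layer $i$ has one \emph{switch} for every pair of offsets that differ only in bit $i$. Each switch has a one-bit \emph{setting} and exchanges its two offsets if the setting is $1$. There are $\Oh(m\log m)$ switches altogether. Put
\[
\sigma_j=B_jB_{j+1}\cdots B_J\,\tau,\qquad \sigma_{J+1}=\tau,\qquad \sigma=\sigma_1 .
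\]
We will rotate every cycle of $\sigma$ and then apply $B_1^{-1},\ldots,B_J^{-1}$ in this order. The second part takes at most one swap per switch. The cycles that meet $Y_0$ are also easy: we walk around the cycle of each of its eight elements and rotate the cycle if that element is its minimum. It remains to find the other cycles.

\begin{definition}
Let $\tau_j$ be the permutation induced by $\sigma_{j+1}$ on $Y_j$. A \emph{loop} of level $j$ is a cycle of $B_j\tau_j$ contained in $Z_j$. Its elements are \emph{trapped}, and $T_j$ is the set of trapped elements of level $j$. The level is \emph{$c$-heavy} if $|T_j|>c$.
\end{definition}

Note that $\tau_j$ does not depend on $B_1,\ldots,B_j$.

\begin{lemma}\label{le:levels}
For any settings of the switches:
\begin{enumerate}
\item[(a)] the cycles of $\sigma$ that avoid $Y_j$ do not depend on $B_1,\ldots,B_j$;
\item[(b)] intersecting with $Z_j$ is a bijection from the cycles of $\sigma$ with minimum in $Z_j$ to the loops of level $j$;
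\item[(c)] making $\ell$ steps from every element of $Y_j$, either along $B_j\tau_j$ or along the permutation induced by $\sigma$ on $Y_j$, takes $\Oh(\ell n)$ total time.
\end{enumerate}
\end{lemma}
\begin{proof}
The product $B_1\cdots B_j$ permutes $Y_j$ and fixes everything else. So if one of $\sigma(x)$ and $\sigma_{j+1}(x)$ lies outside $Y_j$, the two are equal. Hence $\sigma$ and $\sigma_{j+1}$ have the same cycles avoiding $Y_j$, which is (a). Likewise $\sigma$ and $\sigma_j$ have the same cycles avoiding $Y_{j-1}$. Since $B_j$ fixes everything outside $Y_j$, the permutation induced by $\sigma_j$ on $Y_j$ is $B_j\tau_j$, and (b) follows. For (c), the $t$-th steps of all the walks evaluate the induced permutation once at every element of $Y_j$. Together they handle each element of $[m]$ at most once.
\end{proof}

Fix a level $j$ and write $a=a_j$. A \emph{route} is the trajectory of an element of $W_j$ through the layers of $B_j$. Only layer $i$ can change bit $i$, so a route is determined by its input $u$ and its output $x$. Its switch in layer $i$ is given by the bits of $x$ below $i$ and the bits of $u$ above $i$, and the setting of that switch is $u_i\oplus x_i$. Every switch carries exactly two routes, and we say that they \emph{meet} there.

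\begin{lemma}\label{le:routes}
Two routes meet at most once. Two routes ending in $Z_j$ do not meet in the last three layers. Among any $P\ge1$ routes, at most $P\log P$ pairs meet.
\end{lemma}
\begin{proof}
If two routes meet in layer $i$, then $i$ is the lowest bit in which their outputs differ. This gives the first two claims. For the third, let $P\ge2$ and let $i$ be the lowest bit on which the $P$ outputs are not all equal. It splits the routes into groups of sizes $P_0\le P_1$. Routes from different groups can meet only in layer $i$, so at most $P_0$ such pairs meet. By induction the total is at most $P_0+P_0\log P_0+P_1\log P_1\le P\log P$.
\end{proof}

\begin{definition}
A \emph{run} of length $\ell\ge1$ from $x_0$ is a sequence $x_0,\ldots,x_\ell\in Z_j$ with $x_t=B_j\tau_j(x_{t-1})$, in which $x_0,\ldots,x_{\ell-1}$ are distinct. It is \emph{closed} if $x_\ell=x_0$ and \emph{open} otherwise. Its $t$-th route leads from $\tau_j(x_{t-1})$ to $x_t$. The \emph{forced} switches of the run are the switches of its routes in the last three layers. If the run is closed, the switches of its last route that are used by none of its other routes are forced as well.
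\end{definition}

\begin{lemma}\label{le:forced}
An open run of length $\ell$ has $3\ell$ forced switches, and a closed one has at least $a+2\ell+1$. Given $x_0$, $\ell$ and whether the run is closed, we can list its forced switches, together with their settings, without reading the setting of any forced switch. This takes $\Oh(1)$ words and $\Oh(1)$ traversals of the run.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:routes}, the $3\ell$ switches in the last three layers are distinct, and the last route shares at most $\ell-1$ of its first $a$ switches with the other routes. This gives both counts.

Given $x_{t-1}$, we compute $\tau_j(x_{t-1})$, which does not involve $B_j$. We follow its route through the first $a$ layers and obtain the $a$ lowest bits of $x_t$. The other bits are $111$. No forced switch is read in this way, except on the last route of a closed run. That route need not be followed, as its output is known to be $x_0$. We thus learn both ends of every route, and hence its switches and their settings.

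For a closed run, one traversal finds the last route. A second one marks, in an $a$-bit mask, the layers in which the last route meets another route of the run. A third one produces the list.
\end{proof}

We now show how to find the cycles on a range of levels that are not heavy.

\begin{lemma}\label{le:sweep}
For $0\le i<j\le J$ and an integer $1\le c\le\log^4 n$, there is a randomised procedure $\Sweep(i,j,c)$ that takes $\Oh(n)$ time and uses $\Oh(1)$ words and tables of $\Oh((j-i)c\lambda)$ bits. It either fails and moves nothing, or succeeds and rotates exactly the cycles of $\sigma$ with minimum in $Y_j\setminus Y_i$, each of them once. If one of the levels $i+1,\ldots,j$ is $c$-heavy, it fails. Otherwise it fails with probability $\Oh(\log^{-3}n)$.
\end{lemma}

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Function{DryRun}{$i,j,c$}
  \State draw a universal function $g\colon[m]\to\mathbb F_K$
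  \For{$r=i+1..j$ and $e=0..c$}
    \State $S[r,e]\gets\sum_{z\in Z_r}g(z)^e$
  \EndFor
  \For{$y\in Y_i$}
    \State visit $y,\sigma(y),\sigma^2(y),\ldots$, stopping before the next element of $Y_i$ \label{li:roots}
  \EndFor
  \For{$r=i+1..j$}
    \If{$S[r,0]>c$} \textbf{fail} \label{li:count}
    \EndIf
    \State $H\gets\Decode(r)$
    \For{$y\in Z_r$ in increasing order}
      \If{$g(y)\in H$ \textbf{and then} $\IsMin(y)$}
        \State visit every $z$ on the cycle of $y$, removing $g(z)$ from $H$ if $z\in Z_r$ \label{li:found}
      \EndIf
    \EndFor
  \EndFor
  \State \textbf{succeed} if $s_j$ elements of $Y_j$ were visited, and \textbf{fail} otherwise
\EndFunction
\end{algorithmic}
\caption{Searching for the cycles of $\sigma$ with minimum in $Y_j\setminus Y_i$.}
\label{alg:dry}
\end{algorithm}

\begin{proof}
Let $K$ be a prime between $\log^{12}n$ and $2\log^{12}n$. We execute Algorithm~\ref{alg:dry}, which moves nothing, and declare failure if its time exceeds a sufficiently large constant times $n$. If it succeeds, we repeat it with the same $g$ and rotate every cycle found in line~\ref{li:found}.

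The algorithm uses three subroutines. To \emph{visit} $z$ is to count it if $z\in Y_j$, and to subtract $g(z)^e$ from $S[r,e]$ for all $e$ if $z\in Z_r$ with $i<r\le j$. Thus $S[r,\cdot]$ holds the power sums, modulo $K$, of the hash values of the unvisited elements of $Z_r$; here $0^0=1$. The subroutine $\Decode(r)$ uses Newton's identities to compute the monic polynomial of degree $S[r,0]\le c<K$ whose roots have these power sums. It returns the set of its roots in $\mathbb F_K$, found by trying all values. If at most $c$ elements of $Z_r$ are unvisited, this is the set of their hash values. Finally, $\IsMin(y)$ makes at most $c$ steps from $y$ along the permutation induced by $\sigma$ on $Y_r$. It accepts if it returns to $y$ without meeting a smaller element. The space bound is immediate.

Line~\ref{li:roots} visits each element of a cycle meeting $Y_i$ once. Line~\ref{li:found} enters a cycle only at its minimum, which lies in $Y_j\setminus Y_i$. So no element is visited twice, and success means that every required cycle was found exactly once. Moreover, if all the cycles of the earlier levels have been found when level $r$ starts, then the unvisited part of $Z_r$ is $T_r$, by Lemma~\ref{le:levels}(b).

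Consider a successful execution. Each loop found on level $r$ has at most $c$ elements and removes a value from $H$, so $|T_r|\le c^2<K$. Hence line~\ref{li:count} saw the true value of $|T_r|$, and the level is not $c$-heavy.

Now suppose that no level is $c$-heavy. Except with probability $Jc^2/K=\Oh(\log^{-3}n)$, the function $g$ is injective on each $T_r$. In that case, by induction on $r$, we start level $r$ with $H=g(T_r)$. The scan reaches each loop first at its minimum, whose hash value is still in $H$. The loop is found, and its other elements are never tested. The cycles found are disjoint, so everything except the tests of untrapped elements takes $\Oh(n)$ time. An element $y\in Z_r\setminus T_r$ is tested only if $g(y)\in g(T_r)$, which has probability at most $c/K$. By Lemma~\ref{le:levels}(c), testing all such elements takes expected time $J\cdot(c/K)\cdot\Oh(cn)=\Oh(n/\log^3n)$. By Markov's inequality, it exceeds $n$ with probability $\Oh(\log^{-3}n)$.
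\end{proof}

We generate the settings with the small-bias generator of Alon, Goldreich, H{\aa}stad and Peralta~\cite{AGHP}. For any $N$ and $0<\eta<1$, it produces $N$ bits from a seed of $\Oh(\log(N/\eta))$ bits, so that any $t$ of them take any prescribed values with probability at most $2^{-t}+\eta$. The $i$-th bit is the inner product of $x^i$ and $y$, where the seed is a pair $x,y\in\mathbb F_{2^b}$. We take $b=2\cdot3^k$, for which $z^b+z^{b/2}+1$ is irreducible. A bit is then computed in time polynomial in $b$ and space linear in $b$.

\begin{lemma}\label{le:finish}
For any $j\ge1$ and any $B_{j+1},\ldots,B_J$, there is a procedure $\Finish(j)$ that chooses and stores $B_1,\ldots,B_j$, and rotates the cycles of the resulting $\sigma$ with minimum in $Y_j\setminus Y_0$. It takes $\Oh(n)$ expected time and $\Oh(\log^3 n)$ bits.
\end{lemma}
\begin{proof}
Each level $r\le j$ gets an independent seed with $\eta=2^{-d^2}$, which has $\Oh(\log^2 n)$ bits. We claim that $\mathbb E|T_r|\le1$. Fix the higher levels, and hence $\tau_r$, and let $a=a_r$. A trapped element $x\in Z_r$ starts a closed run of some length $\ell\le d$, or an open run of length $d$.

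Suppose first that the settings of $B_r$ are uniformly random. Take a vector of settings for which $x$ starts a closed run of length $\ell$. Changing its forced switches in all possible ways gives at least $2^{a+2\ell+1}$ vectors, and by Lemma~\ref{le:forced} each of them determines the original vector. So the probability of such a run is at most $2^{-(a+2\ell+1)}$. In the same way, an open run of length $d$ from $x$ has probability at most $2^{-3d}$.

Each of these events is a disjoint union, over the possible runs, of events that prescribe at most $d(a+3)\le d^2$ settings. The generator at most doubles the probability of each of those. Therefore
\[
\mathbb E|T_r|\le 2\cdot2^a\Big(2^{-3d}+\sum_{\ell\ge1}2^{-(a+2\ell+1)}\Big)\le1 .
\]
With probability at least $1/2$, none of the levels $1,\ldots,j$ is $2J$-heavy. We draw new seeds and call $\Sweep(0,j,2J)$ until it succeeds, which takes $\Oh(1)$ calls in expectation.
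\end{proof}

\begin{theorem}\label{thm:polylog}
There is a Las Vegas algorithm that permutes an array of length $n$ in $\Oh(n\log\log n)$ expected time with $\Oh(\log^3 n)$ extra bits. It accesses the array only through $\Oh(n)$ swaps.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:reduce} it suffices to apply $\tau$. We call $\Finish(J)$, rotate the cycles of $\sigma$ that meet $Y_0$, and apply $B_1^{-1},\ldots,B_J^{-1}$.
\end{proof}

\section{Permuting strictly in place}\label{se:strict}

While $\tau$ is being applied, the cells outside the set $Y$ of Lemma~\ref{le:reduce} are idle. Every residue class modulo $m$ contains at least $q-2$ of them, and they can be addressed in constant time by skipping the cell of $Y$. We use them as \emph{borrowed bits}. If the entries are nonempty bit strings, a borrowed bit is the first bit of an idle entry. If they are distinct keys, it is the relative order of two idle entries, read by a comparison and flipped by a swap, as in~\cite{Munro}. There are $\Omega(n)$ borrowed bits. Their initial values are arbitrary and have to be restored.

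We assign one borrowed bit to each switch as its setting. Another $m$ borrowed bits form a \emph{stack}, which is initially full. Its vacated positions are the \emph{free bits}, and $F$ denotes their number. They form a contiguous range that can serve as ordinary memory. We will always have $F\le\log^{\Oh(1)}n$, so the stack never runs empty.

\begin{lemma}\label{le:pack}
Consider a run of length $\ell$ on level $r$ that is closed or satisfies $\ell\ge d$. We can \emph{pack} it, which increases $F$ by at least $\ell$ and changes no settings except those of its forced switches. Given $r$, the most recent packing that has not yet been undone can be undone. Both operations take $\Oh(1)$ words and $\Oh(1)$ traversals of the run.
\end{lemma}
\begin{proof}
Using Lemma~\ref{le:forced}, we count the forced switches; let there be $t$ of them. We pop $t$ bits from the stack and write them into these switches, in the order of the list. This does not disturb the listing, which never reads a forced switch. We then push a record consisting of $x_0$ in $a_r$ bits, $\ell$ in unary, and one bit telling whether the run is closed. The record has $a_r+\ell+1$ bits. For a closed run $t\ge a_r+2\ell+1$. For an open run $t=3\ell$ and $\ell\ge a_r+1$. In both cases at least $\ell$ bits are freed.

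To undo this, we pop the record and list the same switches with their original settings. We return their present contents to the stack and write the original settings back.
\end{proof}

Packing one loop may destroy others, because a switch is shared by two routes. The next lemma shows that the damage is small if the loops are picked at random among those of similar length.

\begin{lemma}\label{le:harvest}
For a level $r$ and an integer $\sqrt{\log n}\le c\le\log^4 n$, there is a randomised procedure $\Harvest(r,c)$ that takes $\Oh(n\lambda)$ time and $\Oh(1)$ words. It either fails and leaves the settings and the stack unchanged, or succeeds and increases $F$ by $\Omega(c/\lambda^2)$, changing settings only on level $r$. If the level is $c$-heavy, it succeeds with probability at least $1/4$. Successful calls can be undone in reverse order, each in $\Oh(n)$ time and $\Oh(1)$ words.
\end{lemma}
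\begin{proof}
Let
\[
L=\max(c,d),\qquad P^*=\frac{c}{2(1+\log L)},\qquad G=\frac{P^*}{8(1+2\log P^*)}=\Theta(c/\lambda^2).
\]
A \emph{trial} of length $k$ picks a uniformly random $x\in Z_r$ and follows $B_r\tau_r$ from $x$ for at most $k$ steps. It stops early if it leaves $Z_r$ or returns to $x$. By Lemma~\ref{le:levels}(c), its expected time is $\Oh(kn/|Z_r|)$, whatever the current settings are. We make the following $\Oh(\lambda)$ \emph{attempts}, until one of them is completed.
\begin{itemize}
\item The long attempt repeats trials of length $L$ until it finds a run of length $L$, and packs this run.
\item For each power of two $\ell\le L$, the attempt for $\ell$ repeats trials of length $2\ell-1$. A trial is a \emph{hit} if $x$ lies on a loop whose length is in $[\ell,2\ell)$. We then pack the closed run from $x$. The attempt is completed after $N=\lceil G/\ell\rceil$ hits.
\end{itemize}
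An attempt is abandoned when its time exceeds a sufficiently large constant times $n$. We finish any packing in progress, which takes $\Oh(n)$ time, and undo all the packings of the attempt. A completed attempt frees at least $G$ bits, and at most $\log^{\Oh(1)}n$. We then push $r$ and the number of its records, using a fixed number $\Oh(\lambda)\le G/2$ of bits. With this information the call can be undone by Lemma~\ref{le:pack}.

Suppose that the level is $c$-heavy. It suffices to show that one of the attempts, if made, is completed with probability at least $1/4$. If some loop is longer than $L$, then at least $L$ elements start a run of length $L$. The long attempt then needs at most $|Z_r|/L$ trials in expectation, and hence $\Oh(n)$ expected time. Markov's inequality finishes this case.

Otherwise there is a power of two $\ell\le L$ such that the loops with lengths in $[\ell,2\ell)$ have more than $2P^*$ elements in total. Consider the attempt for this $\ell$. Call the loops with these lengths \emph{eligible}, and let $P$ be the current number of their elements. Given a hit, $x$ is uniform among these $P$ elements.

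Packing the run from $x$ does not change $\tau_r$, so a loop survives if its routes avoid the forced switches. By Lemma~\ref{le:routes}, another loop can use a forced switch only by meeting the last route of the run, that is, the route ending in $x$. By the same lemma, this route meets on average at most $2\log P$ of the $P$ routes of eligible loops. Counting also the loop of $x$, we destroy at most $1+2\log P$ eligible loops in expectation, each with fewer than $2\ell$ elements. As long as $P\ge P^*$, the expected \emph{fraction} of the $P$ elements lost in one hit is therefore at most
\[
\frac{2\ell(1+2\log P)}{P}\le\frac{2\ell(1+2\log P^*)}{P^*}=\frac{\ell}{4G}.
\]
Newly created loops can only increase $P$.

For the analysis, ignore the time limit and stop the attempt after $N$ hits or as soon as $P<P^*$. Since $(N-1)\ell<G$, the fractions lost in the first $N-1$ hits of this process have expected sum at most $1/4$. If the process stops before its $N$-th hit, then $P$ has more than halved, so this sum exceeds $1/2$. Thus all $N$ hits are made with probability at least $1/2$.

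The expected time of obtaining and packing the next hit is $(|Z_r|/P)\cdot\Oh(\ell n/|Z_r|)=\Oh(\ell n/P)$. For the first hit this is $\Oh(n)$, because $P\ge\ell$. For the others it sums to $\Oh((N-1)\ell n/P^*)=\Oh(n)$. So the process exceeds the time limit with probability at most $1/4$, and the attempt is completed with probability at least $1/4$.
\end{proof}

A heavy level is located by binary search. The procedure $\FindHeavy(i,j,c)$ splits the range of levels $i+1,\ldots,j$ into halves and executes $\DryRun$, with its time limit, on the first half. It continues in the first half if the dry run fails and in the second half otherwise, until one level remains. This takes $\Oh(n\lambda)$ time. By Lemma~\ref{le:sweep}, if the range contains a $c$-heavy level, then such a level is returned with probability $1-o(1)$.

Algorithm~\ref{alg:strict} combines these procedures. It sweeps $w$ levels at a time, where
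\[
w=\big\lceil\sqrt{\log n}\,/\lambda^{5/2}\big\rceil ,
\]
and uses the largest sketches that it can currently afford. The constant $\gamma>0$ is small enough for the tables of $\Sweep$ to fit into $F+\log n$ bits. We keep them in the free bits and $\Oh(1)$ words. The threshold $F^*=\Oh(\log^3 n)$ is the space needed by $\Finish$.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\State $j\gets J$
\While{$j>0$ \textbf{and} $F<F^*$}
  \State $c\gets\lfloor\gamma(F+\log n)/(w\lambda)\rfloor$, \ $i\gets\max(0,j-w)$
  \If{$\Sweep(i,j,c)$ succeeds}
    \State $j\gets i$
  \Else
    \State $\Harvest(\FindHeavy(i,j,c),\,c)$
  \EndIf
\EndWhile
\If{$j>0$}
  \State run $\Finish(j)$ in the free bits \Comment{Its seeds now define $B_1,\ldots,B_j$.} \label{li:finish}
\EndIf
\State rotate the cycles of $\sigma$ that meet $Y_0$ \label{li:base}
\State apply $B_1^{-1},\ldots,B_J^{-1}$ \label{li:unscramble}
\State discard the seeds and undo all successful calls of $\Harvest$ in reverse order \label{li:restore}
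\end{algorithmic}
\caption{Applying $\tau$ with $\Oh(1)$ words.}
\label{alg:strict}
\end{algorithm}

\begin{theorem}\label{thm:strict}
Let $A$ be an array of length $n$ whose entries are either modifiable nonempty bit strings, or distinct keys that can be compared and swapped. There is a Las Vegas algorithm that permutes $A$ according to a read-only permutation in $\Oh(n\sqrt{\log n}\,(\log\log n)^{5/2})$ expected time, always using $\Oh(\log n)$ extra bits.
\end{theorem}
\begin{proof}
We use Lemma~\ref{le:reduce} and apply $\tau$ by Algorithm~\ref{alg:strict}. Apart from borrowed bits, both need $\Oh(1)$ words. In every iteration $\sqrt{\log n}\le c\le\log^4 n$, so Lemmas~\ref{le:sweep} and~\ref{le:harvest} apply.

The loop maintains the following invariant: every cycle of the current $\sigma$ that avoids $Y_j$ has been rotated once, and no other entry of $[m]$ has moved. A successful sweep preserves it. A call of $\Harvest$ changes only some $B_r$ with $r\le j$, so it preserves the invariant by Lemma~\ref{le:levels}(a). The same holds for the replacement of $B_1,\ldots,B_j$ in line~\ref{li:finish}. Hence after line~\ref{li:base} we have applied the final $\sigma$, and after line~\ref{li:unscramble} we have applied $\tau$.

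Outside $\Harvest$, the only borrowed bits that are written are the free ones. In particular, $\Finish$ does not overwrite the borrowed settings. Each call of $\Harvest$ is therefore undone in the presence of exactly the settings and the stack that it left behind. After line~\ref{li:restore} the stack is full and all borrowed bits have their initial values, so the final step of Lemma~\ref{le:reduce} can proceed.

To bound the time, we distinguish two kinds of iterations. If none of the levels $i+1,\ldots,j$ is $c$-heavy, the sweep fails with probability $\Oh(\log^{-3}n)$, and the iteration takes $\Oh(n)$ expected time. There are at most $\lceil J/w\rceil$ successful sweeps, so these iterations take $\Oh(n\log n/w)$ expected time in total.

If one of the levels is $c$-heavy, the iteration takes $\Oh(n\lambda)$ time. With probability at least $1/5$ it frees $\Omega(c/\lambda^2)$ bits, which multiplies $F+\log n$ by $1+\Omega(1/(w\lambda^3))$. This quantity starts at $\log n$ and never decreases from one iteration to the next. The loop ends once it reaches $F^*+\log n=\Oh(\log^3 n)$, which takes $\Oh(w\lambda^4)$ such increases. So these iterations take $\Oh(nw\lambda^5)$ expected time in total.

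Line~\ref{li:restore} costs $\Oh(n)$ for each successful call of $\Harvest$, and everything else outside the loop takes $\Oh(n\lambda)$ expected time. The total is $\Oh(n(\log n/w+w\lambda^5))=\Oh(n\sqrt{\log n}\,\lambda^{5/2})$.
\end{proof}

\appendix

\section{Permuting in linear time}\label{se:linear}

The factor $\log\log n$ in Theorem~\ref{thm:polylog} comes from making $m$ small enough to pay for the butterflies and the sketches. With $n^\eps$ bits, both can be replaced by constant-time structures. We use the Feistel construction of Luby and Rackoff~\cite{LR}, analysed as in~\cite{NR} and amplified by composition as in~\cite{KNR}. We include the short proof of the form that we need.

Fix $0<\eps<1$, a power of two $R=\Theta(n^{\eps/2})$, and $k=3\lceil\log n\rceil$. Let $N$ be a power of four with $R^2\le N\le n$, and view an element of $[N]$ as a pair $(u,v)$ of bit strings of equal length. A \emph{round} XORs one half of the pair with the value of $f$ on the other half. Here $f(z)=D[g(z)]$, where $g$ is a universal function into $[R]$ and $D$ is a table of $R$ uniformly random halves. Every round is an involution. Let $B$ be the product of $4t$ independent rounds that alternate between the halves, where $t=\lceil4/\eps\rceil$.

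\begin{lemma}\label{le:feistel}
Every event that prescribes at most $k$ values of $B$ has at least $1-1/n$ times the probability that it has for a uniformly random permutation of $[N]$.
\end{lemma}
\begin{proof}
By summing over extensions, it suffices to consider $k$ distinct inputs $(u_i,v_i)$ and $k$ distinct outputs $(u''_i,v''_i)$. First take four rounds, with functions $f_e(z)=D_e[g_e(z)]$ for $e=1,\ldots,4$. Put $v'_i=v_i\oplus f_1(u_i)$ and $u'_i=u''_i\oplus f_4(v''_i)$. The inputs are mapped to the outputs if
\[
f_2(v'_i)=u_i\oplus u'_i\quad\text{and}\quad f_3(u'_i)=v'_i\oplus v''_i\qquad\text{for all }i.
\]
For $i\ne j$, the equality $v'_i=v'_j$ is impossible if $u_i=u_j$, and otherwise has probability at most $1/R+1/\sqrt N\le2/R$. So $g_2(v'_i)=g_2(v'_j)$ with probability at most $3/R$, and the same bound holds for $g_3(u'_i)=g_3(u'_j)$. Except with probability $3k^2/R$, the displayed conditions thus concern $2k$ distinct entries of $D_2$ and $D_3$. They then hold with probability $N^{-k}$, which is at least $1-k^2/N$ times the probability for a uniform permutation.

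Let $Q$ be the transition matrix of four rounds on $k$-tuples of distinct elements, and let $U$ be that of a uniform permutation. We have shown that $Q=(1-\delta)U+E$ with $E\ge0$ and $\delta=4k^2/R\le n^{-\eps/4}$. As $Q$ is doubly stochastic, $UE=EU=\delta U$. Therefore $Q^t=(1-\delta^t)U+E^t$, and $\delta^t\le1/n$.
\end{proof}

\begin{theorem}\label{thm:linear}
For every $\eps>0$, there is a Las Vegas algorithm that permutes an array of length $n$ in $\Oh_\eps(n)$ expected time with $\Oh_\eps(n^\eps)$ extra bits. It accesses the array only through swaps.
\end{theorem}
\begin{proof}
We may assume $\eps<1$. Use Lemma~\ref{le:reduce} with the largest power of four $m\le n$, at an expected cost of $\Oh(n)$. Redefine the levels as $Y_j=[4^jR^2]$ for $j=0,\ldots,J$, where $Y_J=[m]$. For $j\ge1$, let $B_j$ be an independent copy of $B$ on $Y_j$. Define $Z_j$, $\sigma$, $\tau_j$ and $T_j$ as before. Lemma~\ref{le:levels}(b) still holds, since its proof only uses that $B_j$ permutes $Y_j$ and fixes everything else.

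When evaluating $\sigma$, we stop as soon as the current value lies outside the next set $Y_j$. Over all arguments, $B_j$ is then evaluated $|Y_j|$ times, so the total time is $\Oh_\eps(n)$. Applying $B_1^{-1},\ldots,B_J^{-1}$, one involution at a time, has the same cost. Scanning the levels downwards finds the level of an element in constant amortised time.

Fix $\tau_j$ and $x\in Z_j$, and let $N=|Y_j|$. If $x$ is trapped, then its first $k$ iterates under $B_j\tau_j$ avoid $Y_{j-1}$. For uniform $B_j$, the cycle of $x$ has each length with probability $1/N$, and its other elements form a uniform sample without replacement. So this event has probability at most
\[
\frac1N\sum_{\ell=1}^{k}(3/4)^{\ell-1}+(3/4)^k\le\frac5N .
\]
Its complement is a disjoint union of events that prescribe at most $k$ values of $B_j$. By Lemma~\ref{le:feistel}, the probability for the actual $B_j$ is at most $6/N$. Hence $\sum_j|T_j|\le12J$ with probability at least $1/2$.

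For each level, hash $Z_j$ into $R$ buckets with a fresh universal function. Each bucket stores the number and the sum of its unvisited elements. Traverse the cycles of $\sigma$ that meet $Y_0$, using a vector of $R^2$ marks to avoid repetitions and updating the buckets on the way. Then, for $j=1,\ldots,J$, scan the buckets of level $j$. Whenever a bucket holds exactly one element, read it from the sum and traverse its cycle, again updating the buckets.

No cycle is traversed twice. If the hash function of each level is injective on $T_j$, then by induction on $j$ all cycles are found, and this happens with probability at least $1/2-\Oh(J^2/R)$. We detect success by counting the visited elements, and otherwise restart with new random choices. After a success, we repeat the execution while rotating each cycle, and apply $B_1^{-1},\ldots,B_J^{-1}$. Each execution takes $\Oh_\eps(n)$ time, and the space is $\Oh(R^2+tJR\log n)=\Oh_\eps(n^\eps)$ bits.
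\end{proof}

\end{document}
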